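\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{MRes}{Main Result}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\newtheorem*{EP}{Quantitative Extension Problem}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\nn}[1]{\lVert#1\rVert_2}
\newcommand{\inn}[1]{\langle#1\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Extension of delta-monotone mappings]{A dimension-free extension of delta-monotone mappings with linear distortion}
\author{Claude}
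\date{Autonomous unpublished manuscript}


\begin{abstract}
Every $\delta$-monotone self-map of $\R^n$, $n\ge2$, has a $\delta_1$-monotone extension to each larger Euclidean space, where $\delta_1\ge\delta/(1+C/\sqrt n)$ and $C$ is an absolute constant. The dependence on $\delta$ has the best possible order, and the loss disappears as $n\to\infty$. An example in the plane shows that $\delta_1=\delta$ cannot always be achieved.
\end{abstract}

\maketitle

\section{Introduction}

\begin{EP}
Let $N>n\ge2$ and let $f\colon\R^n\to\R^n$ be $\delta$-monotone. For which $\delta_1$ is there a $\delta_1$-monotone mapping $F\colon\R^N\to\R^N$ that coincides with $f$ on $\R^n$?
\end{EP}

Here $0<\delta\le1$, and $f$ is \emph{$\delta$-monotone} if
\begin{equation}\label{demon}
\inn{f(x)-f(y),x-y}\ge\delta\abs{f(x)-f(y)}\abs{x-y}\qquad\text{for all }x,y.
\end{equation}
We use throughout the parameters
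\[
\theta=\arccos\delta,\qquad k=\sin\theta,\qquad H=\frac{1+k}{1-k}\le\frac4{\delta^2},
\]
and write $\theta_1,k_1,H_1$ for those of $\delta_1$. Condition~\eqref{demon} says that $f$ turns no chord by more than $\theta$. The number $H$ is the sharp bound for the linear dilatation of $f$, see~\cite{AIM}.

Nonconstant $\delta$-monotone mappings are quasiconformal~\cite{Ko}. The problem therefore belongs to the following line of results on extension from $\R^n$ to $\R^{n+1}$.
\begin{itemize}
\item Quasiconformal extensions were constructed by Beurling and Ahlfors~\cite{BA}, Ahlfors~\cite{Ah} and Carleson~\cite{Ca} in low dimensions, and by Tukia and V\"ais\"al\"a~\cite{TV} in general.
\item For $n=1$ the dilatation of the extension can be bounded linearly in the quasisymmetry constant; see Lehtinen~\cite{Le}.
\item Kovalev and Onninen~\cite{KO} extended $\delta$-monotone mappings by a Gaussian integral operator. Their extension is $\delta_1$-monotone for an unspecified $\delta_1(\delta,n)>0$, and it is bi-Lipschitz in the hyperbolic metric.
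\end{itemize}
The last result is the closest to ours, and we know of no later improvement of it. Its proof goes through doubling constants that depend on $n$. Moreover, its operator sends the identity to $(x,t)\mapsto(x,nt)$, so it cannot give more than $\delta_1=2\sqrt n/(n+1)$ even when $\delta=1$.

An extension is never more monotone than $f$ itself, so the most one can hope for is $\delta_1=\delta$. We reach this bound up to a factor that is universally bounded and tends to $1$.

\begin{MRes}
One can always take $\delta_1=\delta/(1+C/\sqrt n)$, with an absolute constant $C$. One cannot always take $\delta_1=\delta$.
\end{MRes}

The extension comes from a nonlinear operator. Let $Y$ be a centered Gaussian vector in $\R^n$ with covariance $I/n$, so that $\E\abs Y^2=1$. Let $L^2$ be the space of square integrable $\R^n$-valued functions of $Y$, with norm $\nn\cdot$. Each $X\in L^2$ decomposes as
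\begin{equation}\label{dec}
X=x+aY+Z,\qquad x=\E X,\quad a=\E\inn{X,Y},
\end{equation}
where $Z$ is orthogonal to $Y$ and to the constants. Given $x\in\R^n$ and $t>0$, we look for $X$ with mean $x$, together with $p\in\R^n$ and $\lambda>0$, such that
\begin{equation}\label{sys}
f(X)=p+\lambda(aY-Z),\qquad a=\sqrt{t^2+\nn Z^2}.
\end{equation}
Then we put $F(x,T)=(p,\lambda T)$ for $\abs T=t$. In the operator of~\cite{KO} the sample $X$ is Gaussian. Here it is $f(X)+\lambda X$ that is Gaussian, so we average the resolvent of $f$, with a parameter $\lambda$ that adjusts itself to the point. Resolvents of monotone mappings go back to Minty~\cite{Mi}, and their averages with a fixed parameter are studied in~\cite{BBMW}. The second equation in~\eqref{sys} was suggested by Gordon's work on random subspaces~\cite{Go}, although none of his results is used. When $\theta$ is small we use instead a spherical variant of the operator of~\cite{KO}.

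Let $\mathbb H^{n+1}=\R^n\times(0,\infty)\subset\R^N$, with the hyperbolic metric.

\begin{theorem}\label{Thm}
There is an absolute constant $C$ with the following property. Let $N>n\ge2$, let $f\colon\R^n\to\R^n$ be nonconstant and $\delta$-monotone, and define $\delta_1=\cos\theta_1$ by
\begin{equation}\label{tan}
\tan\theta_1=\Big(1+\frac C{\sqrt n}\Big)\tan\theta,\qquad 0\le\theta_1<\pi/2 .
\end{equation}
Then $f$ has a $\delta_1$-monotone extension $F\colon\R^N\to\R^N$ which maps $\mathbb H^{n+1}$ onto itself and is $H_1$-bi-Lipschitz there in the hyperbolic metric. If $f$ is a gradient, so is $F$. If $\sin\theta\ge1/10$, then $\sqrt n$ may be replaced by $n$ in~\eqref{tan}.
\end{theorem}

With $\Lambda=1+C/\sqrt n$, formula~\eqref{tan} gives $\delta_1\ge\delta/\Lambda$, $\theta_1\le\Lambda\theta$ and $H_1\le\Lambda^2H$. Thus the estimate has the optimal order both as $\delta\to0$ and as $\delta\to1$. The factor $\Lambda$ cannot be dropped, for any $\delta<1$.

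\begin{proposition}\label{counter}
For every $0<\delta<1$ there are a $\delta$-monotone mapping $f\colon\R^2\to\R^2$ and a number $\delta'<\delta$ such that $f$ has no $\delta'$-monotone extension to $\R^3$.
\end{proposition}

Kovalev~\cite{Ko2} obtained a similar pair of statements, a linear bound and an unavoidable loss, for bi-Lipschitz extension from the line to the plane. In infinite dimensions there is no loss (Proposition~\ref{inf}). We do not know whether a loss occurs for $3\le n<\infty$.

Theorem~\ref{Thm} applies to the convex functions with quasiconformal gradient studied in~\cite{KM}. Say that a convex function $u\in C^1\cap W^{2,1}_{\rm loc}$ has \emph{eccentricity at most $H$} if $\lambda_{\max}(D^2u)\le H\lambda_{\min}(D^2u)$ a.e.

\begin{corollary}\label{convex}
Let $N>n\ge2$. A convex function on $\R^n$ of eccentricity at most $H$ extends to a convex function on $\R^N$ of eccentricity at most $(1+C/\sqrt n)^2H$.
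\end{corollary}

\section{Preliminaries}

The letters $c,C$ denote positive absolute constants unless stated otherwise, and $\norm\cdot$ is the operator norm. The $\delta$-monotone mappings form a convex cone, which is closed under pointwise limits and under taking inverses. The \emph{compression} of $f$ to a subspace is its restriction followed by the orthogonal projection onto that subspace. Compressions of a $\delta$-monotone mapping are $\delta$-monotone.

\begin{proposition}\label{qs}\cite[Theorem 6]{Ko}
A nonconstant $\delta$-monotone mapping $f\colon\R^n\to\R^n$, $n\ge2$, is a homeomorphism, and for $y\ne z$
\[
\abs{f(x)-f(z)}\le\eta\Big(\frac{\abs{x-z}}{\abs{y-z}}\Big)\abs{f(y)-f(z)},
\]
where the homeomorphism $\eta$ of $[0,\infty)$ depends only on $\delta$.
\end{proposition}

Such an $f$ is quasiconformal, hence belongs to $W^{1,n}_{\rm loc}$. It also follows that a family of $\delta$-monotone mappings which is bounded at two distinct points is precompact for locally uniform convergence. A continuous mapping in $W^{1,1}_{\rm loc}$ is $\delta$-monotone if and only if its differential is $\delta$-monotone a.e.; see \cite[p.~397]{Ko}.

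The next lemma is a form of Gustafson's min-max theorem \cite[Chapter 3]{GR}.

\begin{lemma}\label{matrix}
A matrix $M$ is $\delta$-monotone if and only if $\norm{M-\omega I}\le k\omega$ for some $\omega\ge0$. In that case, for every vector $v$,
\begin{equation}\label{coerc}
\inn{Mv,v}\ge(1-k)\omega\abs v^2\ge H^{-1}\norm M\abs v^2 .
\end{equation}
\end{lemma}

\begin{proof}
Sufficiency and~\eqref{coerc} are immediate. Let $M$ be $\delta$-monotone and put
\[
q_\omega(v)=\abs{Mv-\omega v}^2-k^2\omega^2\abs v^2=\abs{Mv}^2-2\omega\inn{Mv,v}+\delta^2\omega^2\abs v^2 .
\]
For $v\ne0$ the set $I_v=\{\omega\ge0\colon q_\omega(v)\le0\}$ is a compact interval that contains $\omega_v=\abs{Mv}/(\delta\abs v)$. If these intervals have no common point, then some $\omega$ strictly separates two of them, $I_v$ and $I_w$. After a change of sign of $w$, the quadratic form $q_\omega$ is positive on the segment $[v,w]$. Then the continuous function $u\mapsto\omega_u$ omits the value $\omega$ on this segment, although $\omega$ lies between $\omega_v$ and $\omega_w$. This is impossible.
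\end{proof}

We need two standard properties of Gaussian measure. The first is integration by parts: $\E\inn{g(Y),Y}=n^{-1}\E\Div g(Y)$ for Lipschitz $g$. The second is the Poincar\'e inequality. Let $Y'$ be an independent copy of $Y$; then an $L$-Lipschitz scalar function of $(Y,Y')$ has variance at most $L^2/n$. Hence, if $A\ne0$ is an $L$-Lipschitz vector-valued function of $(Y,Y')$ and $u=\abs A/\nn A$, then
\begin{equation}\label{conc}
\E(u-1)^2=2(1-\E u)\le2\big(1-(\E u)^2\big)\le\frac{2L^2}{n\nn A^2}.
\end{equation}

A mapping of $\R^{n+2}=\R^n\times\R^2$ is \emph{axially symmetric} if it commutes with the action of $O(2)$ on the second factor. For $T\ne0$ it then has the form
\begin{equation}\label{axial}
F(x,T)=\big(p(x,\abs T),\lambda(x,\abs T)T\big).
\end{equation}

\section{Two extension operators}

In this section $n\ge2$ and $f$ is \emph{regular}. By this we mean that $f$ is $\delta$-monotone and $C^1$, that $Df$ is bounded, and that $\inn{Df\,v,v}\ge c_f\abs v^2$ for some $c_f>0$. We begin with the linear operator, which serves for small angles.

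\begin{lemma}\label{small}
If $k\le1/10$, then $f$ has an axially symmetric $C^1$ extension to $\R^{n+2}$ which is $\delta_1$-monotone with $k_1=(1+4/\sqrt n)k$. It is a gradient if $f$ is.
\end{lemma}

\begin{proof}
Let $\Theta$ be a uniformly distributed $n\times2$ matrix with orthonormal columns $\xi,\xi'$. Put $\Pi(x,T)=x+\Theta T$ and $F(z)=\E\,\Pi^*f(\Pi z)$. This is an axially symmetric $C^1$ extension of $f$, and $F=\nabla\E(u\circ\Pi)$ if $f=\nabla u$.

It suffices to estimate $DF$ at a point where $T=(t,0)$, $t>0$. Let $M=Df(x+t\xi)$, let $\omega$ be the least number given by Lemma~\ref{matrix} for $M$, and put $\bar\omega=\E\omega$ and $G=\E\,\omega\Pi^*\Pi$. Since $DF=\E\,\Pi^*M\Pi$, the Cauchy--Schwarz inequality gives $\norm{DF-G}\le k\norm G$. Since $\E\omega\xi'=0$, we have $\norm{G-\bar\omega I}=\abs{\E\omega\xi}$. Therefore
\begin{equation}\label{sm1}
\norm{DF-\bar\omega I}\le k\bar\omega+(1+k)\abs{\E\omega\xi}.
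\end{equation}

Choose coordinates in which $\E\omega\xi$ is parallel to $e_1$, and put $S=\E\omega(\xi_1^2+\xi_2^2)$. By rotational invariance,
\begin{equation}\label{rot}
\E\big[\xi_j\partial_2\varphi(\xi)-\xi_2\partial_j\varphi(\xi)\big]=0\qquad(\varphi\in C^1,\ j\ne2).
\end{equation}
Let $g(y)=\inn{f(x+ty),e_2}/t$. Taking $\varphi=g$ and $j=1$ we get $\E\xi_1M_{22}=\E\xi_2M_{21}$, whence
\begin{equation}\label{sm2}
\abs{\E\omega\xi}\le k\,\E\omega(\abs{\xi_1}+\abs{\xi_2})\le k\sqrt{2\bar\omega S}.
\end{equation}
Taking $\varphi=y_jg$ we see that $\E[\xi_j^2M_{22}-\xi_j\xi_2M_{2j}]$ has the same value for all $j\ne2$. The sum of these $n-1$ values is $\E\inn{M(e_2-\xi_2\xi),e_2}\le(1+k)\bar\omega$. Thus
\[
(1-k)\E\omega\xi_1^2-k\,\E\omega\abs{\xi_1\xi_2}\le\frac{(1+k)\bar\omega}{n-1}.
\]
Adding the same inequality with the indices $1,2$ interchanged, we obtain $(1-2k)S\le2(1+k)\bar\omega/(n-1)$. So $2S\le11\bar\omega/n$. Now~\eqref{sm1} and~\eqref{sm2} give $\norm{DF-\bar\omega I}\le k_1\bar\omega$, and Lemma~\ref{matrix} applies.
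\end{proof}

We turn to the system~\eqref{sys}, and first linearize it. Multiplying $f$ by a positive constant multiplies $p$ and $\lambda$ by that constant and leaves $X$ unchanged. So at any given solution we may assume $\lambda=1$. Let dots denote derivatives along a curve through this solution on which~\eqref{sys} holds to first order. Put $P=f(X)$, $q=\lambda t$, and
\[
\alpha=\dot a/a,\qquad\beta=\alpha+\dot\lambda,\qquad\zeta=\dot Z-\alpha Z,\qquad\gamma=\E\inn{\zeta,Z}/t .
\]
Then $\zeta$ is orthogonal to $Y$ and to the constants. Differentiating~\eqref{dec} and~\eqref{sys} gives
\begin{equation}\label{var}
\begin{aligned}
\dot X&=D+\zeta,&D&:=\dot x+\alpha(aY+Z),&\dot t&=\alpha t-\gamma,\\
\dot P&=Q-\zeta,&Q&:=\dot p+\beta(aY-Z),&\dot q&=\beta t-\gamma .
\end{aligned}
\end{equation}
Consequently $\E\inn{\dot X,\dot P}=\inn{\dot x,\dot p}+\alpha\beta t^2-(\alpha+\beta)\gamma t-\nn\zeta^2$, that is,
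\begin{equation}\label{energy}
\inn{\dot x,\dot p}+\dot t\dot q=\E\inn{\dot X,\dot P}+\nn\zeta^2+\gamma^2,\qquad\text{where }\dot P=Df(X)\dot X .
\end{equation}

\begin{lemma}\label{exist}
For each $x\in\R^n$ and $t>0$ the system~\eqref{sys} has a unique solution $(X,p,\lambda)$ with $\E X=x$, and the solution is a $C^1$ function of $(x,t)$. Formula~\eqref{axial}, together with $F(x,0)=(f(x),0)$, defines a continuous mapping of $\R^{n+2}$. It is a gradient if $f$ is.
\end{lemma}

\begin{proof}
The set $\mathcal C$ of all $X\in L^2$ with $\E X=x$ and $a\ge\sqrt{t^2+\nn Z^2}$ is nonempty, closed and convex. The operator $X\mapsto f(X)$ on $L^2$ is Lipschitz and strongly monotone. For such an operator the variational inequality
\begin{equation}\label{VI}
X\in\mathcal C,\qquad\E\inn{f(X),X'-X}\ge0\quad\text{for all }X'\in\mathcal C
\end{equation}
has exactly one solution (Stampacchia's theorem; see~\cite{LS}). By the multiplier rule,
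\[
f(X)=p+b\Big(Y-\frac Z{\sqrt{t^2+\nn Z^2}}\Big),
\]
where $b\ge0$, and $b=0$ unless the inequality defining $\mathcal C$ is an equality. Since $f$ is injective and $a>0$, the function $f(X)$ is not constant. So $b>0$, and~\eqref{sys} holds with $\lambda=b/a$. Conversely,~\eqref{sys} implies~\eqref{VI}, because
\[
\E\inn{f(X),X'-X}=\lambda\big(aa'-\E\inn{Z,Z'}-t^2\big)\ge0\qquad(X'\in\mathcal C).
\]
This proves existence and uniqueness.

For $w\in\R^n$ and $\sigma,\lambda>0$ consider
\begin{equation}\label{res}
X=(f+\lambda\id)^{-1}(w+\sigma Y).
\end{equation}
This is a $C^1$ function of $(w,\sigma,\lambda)$ with values in $L^2$, and
\[
f(X)=\E f(X)+\lambda(aY-Z)+(\sigma-2\lambda a)Y .
\]
Every solution of~\eqref{sys} has the form~\eqref{res}. The solutions correspond to the points where
\[
\Psi(w,\sigma,\lambda):=(\E X,\ a^2-\nn Z^2,\ \sigma-2\lambda a)
\]
equals $(x,t^2,0)$. At such a point, a vector in the kernel of $D\Psi$ gives a variation with $\dot x=0$ and $\dot t=0$. Then $\dot X=0$ by~\eqref{energy}. Hence $\dot P=0$ and $\alpha=\beta=0$, so $\dot\lambda=0$ and $\dot w+\dot\sigma Y=0$. Thus $D\Psi$ is invertible. The inverse function theorem and uniqueness give the $C^1$ dependence.

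Let $L$ be the Lipschitz constant of $f$. By~\eqref{sys},
\begin{gather*}
\lambda\nn{X-x}=\nn{f(X)-p}\le L\nn{X-x},\\
c_f\nn{X-x}^2\le\E\inn{f(X),X-x}=\lambda t^2 .
\end{gather*}
So $\lambda\le L$, and $\nn{X-x}\to0$ uniformly as $t\to0$. Hence $F$ is continuous. Finally, if $f=\nabla u$, then $U=\E u(X)$ satisfies $\dot U=\E\inn{f(X),\dot X}=\inn{p,\dot x}+\lambda t\dot t$. Therefore $F=\nabla U$.
\end{proof}

The next lemma takes the place of the doubling estimates of~\cite{KO}. It does not involve $\delta$, and it is where the assumption $n\ge2$ enters.

\begin{lemma}\label{spread}
Let $\nu\colon\R^n\to\R^n$ be $1$-Lipschitz, with $\E\nu(Y)=0$ and $\E\inn{\nu(Y),Y}=0$. Put $\varrho=\frac12(1-n^{-1}\Div\nu(Y))\in[0,1]$. For $v,w\in\R^n$ and $\alpha,\beta\in\R$ let
\[
D=v+\alpha(Y+\nu(Y)),\qquad Q=w+\beta(Y-\nu(Y)).
\]
Then, with an absolute constant $c>0$,
\begin{equation}\label{spr}
\E\varrho\abs D^2\ge c\nn D^2,\qquad\E\abs D\abs Q\ge c\nn D\nn Q .
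\end{equation}
\end{lemma}

\begin{proof}
We may assume that $(v,\alpha)$ and $(w,\beta)$ are unit vectors. Note that $\E\varrho=1/2$ and $\nn D^2=\abs v^2+\alpha^2(1+\nn{\nu(Y)}^2)$, and similarly for $Q$.

Suppose $n\ge32$. The Lipschitz constant of $D$ is at most $2\abs\alpha\le2\nn D$. By~\eqref{conc}, $u=\abs D/\nn D$ satisfies $\nn{u-1}\le1/2$, and so does $u'=\abs Q/\nn Q$. Hence $(\E\varrho u^2)^{1/2}\ge2^{-1/2}-1/2$ and $\E uu'=1-\frac12\nn{u-u'}^2\ge1/2$.

Now fix $n$ with $2\le n<32$. The admissible maps $\nu$ form a compact set for locally uniform convergence, and along a convergent sequence $\Div\nu$ converges weak-$*$ in $L^\infty$. Both sides of each inequality in~\eqref{spr} are therefore continuous functions on a compact set. It is enough to show that the left sides never vanish.

Suppose that one of them does. Regard $D$ and $Q$ as functions of $y\in\R^n$, and let $\Omega$ be a component of the nonempty open set $\{D\ne0\}$. If $\E\varrho\abs D^2=0$, then $\Div\nu=n$ a.e.\ in $\Omega$, so the differential of $\nu$ is the identity there. If $\E\abs D\abs Q=0$, then $Q=0$ in $\Omega$, which forces $\beta\ne0$. In either case $y-\nu(y)$ is constant on $\overline\Omega$. On $\partial\Omega$ we have $D=0$, so $y+\nu(y)$ is constant there as well. Thus $\partial\Omega$ has at most one point. Since $n\ge2$, the set $\Omega$ is dense, and $y-\nu(y)$ is constant on $\R^n$. This contradicts $\E\inn{Y-\nu(Y),Y}=1$.
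\end{proof}

We come to the main estimate.

\begin{lemma}\label{main}
If $\delta<1$, then the mapping $F$ of Lemma~\ref{exist} is $\delta_1$-monotone with
\[
\frac1{\delta_1}=\frac1\delta\Big(1+\frac C{n(1-\delta)}\Big).
\]
\end{lemma}

\begin{proof}
The segments that miss $\R^n\times\{0\}$ are dense among all segments, and $F$ is continuous and axially symmetric. So it suffices to show that $DF$ is $\delta_1$-monotone at a point where $T=(t,0)$, $t>0$. We normalize $\lambda=1$ at this point. Then $DF$ maps $V=(\dot x,\dot t,\kappa)$ to $W=(\dot p,\dot q,\kappa)$, and by~\eqref{energy}
\begin{equation}\label{En}
\En:=\inn{V,W}=\E\inn{\dot X,\dot P}+\nn\zeta^2+\gamma^2+\kappa^2 .
\end{equation}
We must prove $\En\ge\delta_1\abs V\abs W$. By continuity we may assume $\kappa\ne0$.

Put $M=Df(X)$ and $R=(I+M)^{-1}$. Since $M$ is monotone, $R$, $I-R$ and $2R-I$ have norm at most $1$. By~\eqref{res} with $\sigma=2a$, the function $\nu=Z/a$ of $Y$ has differential $2R-I$. So $\nu$ satisfies the hypotheses of Lemma~\ref{spread}, with $\varrho=n^{-1}\tr(I-R)$, and
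\begin{equation}\label{trace}
\E\tr(2R-I)=0 .
\end{equation}

\emph{Step 1: a rough bound.} We claim that the functions $D,Q$ of~\eqref{var} satisfy
\begin{equation}\label{rough}
\delta^2\nn D^2+\delta^2\nn Q^2+\delta\nn D\nn Q\le C\En .
\end{equation}
Since $I-R=MR$, we have $\varrho\le\norm M$. Hence $\delta^2\varrho\abs{\dot X}^2\le4\inn{\dot X,\dot P}$ by~\eqref{coerc}. Lemma~\ref{spread} now gives
\[
c\,\delta^2\nn D^2\le\delta^2\E\varrho\abs{\dot X-\zeta}^2\le8\E\inn{\dot X,\dot P}+2\nn\zeta^2\le8\En .
\]
The bound for $Q$ follows in the same way, with $M^{-1}$, $-\nu$ and $1-\varrho$ in place of $M$, $\nu$ and $\varrho$. For the product, Lemma~\ref{spread} and the bounds just proved yield
\[
c\,\delta\nn D\nn Q\le\delta\,\E\abs{\dot X}\abs{\dot P}+\delta\nn\zeta(\nn D+\nn Q)+\nn\zeta^2\le C\En .
\]

\emph{Step 2: two comparison vectors.} Let $z=\nn Z$ and $s_0=\E\inn{\zeta,Z}/z^2$, with $s_0=0$ if $z=0$. Thus $\gamma t=s_0z^2$ and $\abs{s_0}z\le\nn\zeta$. For $\mu>0$ put
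\[
s_*=-\frac{\mu^2\alpha+\beta}{\mu^2+1},\qquad s=\text{the median of }0,\ s_0,\ s_* .
\]
The number $s$ lies between any two of $0,s_0,s_*$. Define $K>0$ by
\[
K^2=\gamma^2+\kappa^2+z^2\big(s_0^2-(s_0-s)^2\big),\qquad\text{so that }\kappa^2\le K^2\le\En .
\]
With $Y'$ an independent copy of $Y$, let
\begin{align*}
A&=D+sZ+KY'=\dot x+\alpha aY+(\alpha+s)Z+KY',\\
B&=Q-sZ+KY'=\dot p+\beta aY-(\beta+s)Z+KY'.
\end{align*}
As functions of $\mu$, the norms $\nn A$ and $\nn B$ are continuous, bounded, and at least $\abs\kappa$. We can therefore fix $\mu$ so that $\nn B=\mu\nn A$. Since $\abs sz+K\le2\sqrt\En$, estimate~\eqref{rough} implies
\begin{equation}\label{rough2}
\delta^2(\nn A+\nn B)^2+\delta\nn A\nn B\le C\En .
\end{equation}

We have $\abs\alpha a\le\nn A$ and $\abs\beta a\le\nn B$. The number $\alpha+s$ lies between $\alpha$ and $(\alpha-\beta)/(\mu^2+1)$, so $\abs{\alpha+s}a\le2\nn A$. The number $\beta+s$ lies between $\beta$ and $\mu^2(\beta-\alpha)/(\mu^2+1)$, so $\abs{\beta+s}a\le2\nn B$. As $Z$ is an $a$-Lipschitz function of $Y$, the Lipschitz constants of $A$ and $B$ are at most $4\nn A$ and $4\nn B$. By~\eqref{conc}, the functions $u=\abs A/\nn A$ and $v=\abs B/\nn B$ satisfy
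\begin{equation}\label{eps}
\eps:=\nn{u-v}\le12/\sqrt n .
\end{equation}

Now put $\chi=\zeta-sZ+K(2R-I)Y'$. Then
\begin{equation}\label{cone}
A+\chi=\dot X+2KRY',\qquad B-\chi=\dot P+2K(I-R)Y'=M(A+\chi).
\end{equation}
The function $\chi$ is orthogonal to the constants, to $Y$ and, by~\eqref{trace}, to $Y'$. Also $\E\inn{\chi,Z}=(s_0-s)z^2$. Using these facts, $a^2=t^2+z^2$, and the formulas for $\dot t,\dot q$ in~\eqref{var}, we find
\begin{align}
\E\inn{A,B}+\E\inn{\chi,B-A}&=\En,\label{id0}\\
\nn A^2+2\E\inn{\chi,A}&=\abs V^2+2z^2\big[(\alpha+s_0)^2-(s_0-s)^2\big],\label{id1}\\
\nn B^2-2\E\inn{\chi,B}&=\abs W^2+2z^2\big[(\beta+s_0)^2-(s_0-s)^2\big].\label{id2}
\end{align}
The mean of $\alpha+s_0$ and $\beta+s_0$ with weights $\mu$ and $1/\mu$ is $s_0-s_*$. Hence
\[
\mu(\alpha+s_0)^2+\mu^{-1}(\beta+s_0)^2\ge(\mu+\mu^{-1})(s_0-s_*)^2\ge(\mu+\mu^{-1})(s_0-s)^2 .
\]
Multiply~\eqref{id1} by $\mu/2$, multiply~\eqref{id2} by $1/(2\mu)$, and add. The result is
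\begin{equation}\label{ideal}
\nn A\nn B+\mu\E\inn{\chi,A}-\mu^{-1}\E\inn{\chi,B}\ge\tfrac12\big(\mu\abs V^2+\mu^{-1}\abs W^2\big)\ge\abs V\abs W .
\end{equation}

\emph{Step 3: the sharp bound.} Let $\hat A=A/\abs A$ and $\hat B=B/\abs B$; these are defined almost surely. The differences $\abs{A+\chi}-\abs A$ and $\abs{B-\chi}-\abs B$ have modulus at most $\abs\chi$. They are bounded below by $\inn{\hat A,\chi}$ and $-\inn{\hat B,\chi}$, respectively. Therefore
\[
\abs{A+\chi}\abs{B-\chi}+\abs\chi^2\ge\abs A\abs B+\inn{\abs B\hat A-\abs A\hat B,\chi}.
\]
Here $\abs B\hat A=\mu A+(v-u)\nn B\hat A$ and $\abs A\hat B=\mu^{-1}B+(u-v)\nn A\hat B$, while $\E uv=1-\eps^2/2$. Taking expectations and using~\eqref{ideal}, we get
\[
\E\abs{A+\chi}\abs{B-\chi}+\nn\chi^2\ge\abs V\abs W-\tfrac12\eps^2\nn A\nn B-\eps(\nn A+\nn B)\nn\chi .
\]
On the other hand,~\eqref{id0} and~\eqref{cone} give
\[
\En=\E\inn{A+\chi,B-\chi}+\nn\chi^2\ge\delta\,\E\abs{A+\chi}\abs{B-\chi}+\nn\chi^2 .
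\]
Combining the last two inequalities,
\begin{align*}
\delta\abs V\abs W-\En&\le\tfrac12\eps^2\delta\nn A\nn B+\eps\delta(\nn A+\nn B)\nn\chi-(1-\delta)\nn\chi^2\\
&\le\tfrac12\eps^2\delta\nn A\nn B+\frac{\eps^2\delta^2(\nn A+\nn B)^2}{4(1-\delta)} .
\end{align*}
By~\eqref{rough2} and~\eqref{eps}, the right side is at most $C\En/(n(1-\delta))$.
\end{proof}

\section{Proof of main results}

\begin{proof}[Proof of Theorem~\ref{Thm}]
We first take $N=n+2$ and assume that $f$ is regular. If $k<1/10$, we use Lemma~\ref{small}. There $k_1\le1/2$, so~\eqref{tan} follows. If $k\ge1/10$, then $1-\delta\ge1/200$, and Lemma~\ref{main} gives
\[
\tan^2\theta_1=\delta_1^{-2}-1\le\tan^2\theta+\frac C{n\delta^2}\le\Big(1+\frac{100C}n\Big)\tan^2\theta .
\]
In both cases we obtain an axially symmetric extension $F$ with the required $\delta_1$, and it is $C^1$ where $T\ne0$.

By Proposition~\ref{qs}, $F$ is a homeomorphism that maps $\R^n$ onto itself. Hence $\lambda\ne0$ in~\eqref{axial}, and $\lambda>0$ by monotonicity. So $F$ maps $\mathbb H^{n+1}$ onto itself. At a point $(x,t)\in\mathbb H^{n+1}$ the vector $e_{n+2}$ is an eigenvector of $DF$, with eigenvalue $\lambda=F^{n+1}/t$. By Lemma~\ref{matrix}, this eigenvalue and all singular values of $DF$ lie in one interval $[(1-k_1)\omega,(1+k_1)\omega]$. Thus
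\[
\frac1{H_1}\frac{\abs V}t\le\frac{\abs{DF\,V}}{F^{n+1}}\le H_1\frac{\abs V}t ,
\]
and $F$ is $H_1$-bi-Lipschitz in the hyperbolic metric.

For general $f$, let $\varphi_j$ be standard mollifiers and put
\[
g_j=f*\varphi_j+j^{-1}\id,\qquad f_j=(g_j^{-1}+j^{-1}\id)^{-1}.
\]
The mappings $f_j$ are regular with the same $\delta$, and they are gradients if $f$ is. We have $f_j(x)=g_j(y)$, where $x=y+g_j(y)/j$, and monotonicity gives $\abs{x-y}\le\abs{g_j(x)}/j$. Hence $f_j\to f$ locally uniformly. A subsequence of the extensions of $f_j$ converges locally uniformly to an axially symmetric $\delta_1$-monotone extension $F$ of $f$. As above, $F$ maps $\mathbb H^{n+1}$ onto itself. The bi-Lipschitz bound and the property of being a gradient pass to the limit.

Finally, for any $N>n$ define $F$ by~\eqref{axial} with $T\in\R^{N-n}$. Any two vectors $T,T'$ span at most a plane, so $F$ is still $\delta_1$-monotone. A potential for $F$ on $\R^{n+2}$ depends only on $x$ and $\abs T$, and it gives a potential on $\R^N$.
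\end{proof}

\begin{proof}[Proof of Proposition~\ref{counter}]
We perturb the extremal radial stretching $\abs x^{H-1}x$ along a narrow logarithmic spiral. In any extension the perturbation travels up to the vertical axis, where there is no room for it.

Let $h=\sqrt H>1$ and $\alpha=H-\eps$, where $0<\eps<\min(1,H-1)$. In this proof $C$ depends only on $\delta$. Write a planar mapping as
\begin{equation}\label{polar}
G(e^{s+i\psi})=e^{\alpha s+i\psi}\big(u(s,\psi)+iv(s,\psi)\big).
\end{equation}
In the frame $(e^{i\psi},ie^{i\psi})$ its differential is $e^{(\alpha-1)s}M$, where
\[
M=\begin{pmatrix}\alpha u+u_s&u_\psi-v\\ \alpha v+v_s&u+v_\psi\end{pmatrix}.
\]
A $2\times2$ matrix $M$ is $\delta$-monotone exactly when $\inn{Ma,b}\ge0$ for all unit vectors $a,b$ with $\inn{a,b}=k$. The matrix $M_0=\operatorname{diag}(H,1)$ satisfies this condition. Equality holds for it only when $(a,b)$ is a multiple of one of the two pairs $a_\pm=(1,\pm h)$, $b_\pm=(-1,\pm h)$. For these pairs
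\begin{equation}\label{L}
L_\pm:=\inn{Ma_\pm,b_\pm}=(h\partial_\psi\pm\partial_s)(hv\mp u)+\eps u\pm h(\alpha+1)v .
\end{equation}

\emph{Step 1: the mapping.} Let $w\ge0$ be smooth and $\pi$-periodic, with mean $\bar w=1/(2h(H+1))$. Define a $\pi$-periodic function $\Omega$ by $\Omega(0)=0$ and $\Omega'=(H+1)(\bar w-w)/2$. Then $\abs\Omega\le2$. Let $f(0)=0$, and elsewhere let $f$ be given by~\eqref{polar} with
\[
u=u_0(\psi+hs),\qquad v=-\eps w(\psi+hs),\qquad\text{where }u_0=1-\eps hw+\eps\Omega .
\]
For fixed $w$ we have, uniformly in $(s,\psi)$, $M=M_0+\eps M_1+O(\eps^2)$ with $M_1$ bounded, and
\[
L_+=\eps/2+O(\eps^2),\qquad L_-=\eps\big(1+h(H+1)w\big)+O(\eps^2).
\]
Thus $\inn{M_1a,b}$ has a positive lower bound near the exceptional pairs, and $\inn{M_0a,b}$ has one away from them. It follows that $f$ is $\delta$-monotone once $\eps$ is small enough, depending on $w$. We also require $\abs{u_0-1}\le1/2$.

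We shall show that if $f$ has a $\delta$-monotone extension to $\R^3$, then $\max w\le C$. Since $w$ can have arbitrarily large maximum, some $f$ has no such extension. By compactness, it then has no $\delta'$-monotone extension for $\delta'$ close to $\delta$.

\emph{Step 2: symmetrization.} Let $\rho_\phi$ be the rotation by $\phi$ about the vertical axis. The mapping $F=f$ satisfies, for $z\in\R^2$ and $s\in\R$,
\begin{equation}\label{equiv}
F(e^s\rho_{-hs}z)=e^{\alpha s}\rho_{-hs}F(z),\qquad F(\rho_\pi z)=\rho_\pi F(z).
\end{equation}
Suppose that the set of $\delta$-monotone extensions of $f$ to $\R^3$ is nonempty. It is convex and compact, and the symmetries~\eqref{equiv} act on it by commuting continuous affine maps. By the Markov--Kakutani theorem, some extension $F$ satisfies~\eqref{equiv} in all of $\R^3$. In particular $F(e^{\pi/h}z)=e^{\alpha\pi/h}F(z)$, and $F(re_3)=u_*r^\alpha e_3$ for $r>0$, with a constant $u_*$.

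Let $G$ be the compression of $F$ to the plane spanned by $e_1,e_3$, and let $u,v$ now refer to $G$. In the variable $\sigma=hs$ they have period $\pi$. We work on the cylinder $\Sigma=\{(\sigma,\psi)\}=(\R/\pi\mathbb Z)\times[0,\pi/2]$, where
\[
u(\sigma,0)=u_0(\sigma),\qquad u(\sigma,\pi/2)=u_*,\qquad v(\sigma,0)=v(\sigma,\pi/2)=0 .
\]
By Proposition~\ref{qs}, $u$ and $v$ are continuous, belong to $W^{1,2}(\Sigma)$, and satisfy $\abs u\le C$. They are absolutely continuous on almost every line of any given direction.

\emph{Step 3: propagation.} Put $\mathsf a=hv-u+1$, $\mathsf b=hv+u-1$ and $\ell=(\alpha+1)/(2h)$. Since $L_\pm\ge0$ a.e., formula~\eqref{L} becomes
\begin{equation}\label{wave}
(\partial_\psi+\partial_\sigma)\mathsf a=-\ell(\mathsf a+\mathsf b)+g_+,\qquad
(\partial_\psi-\partial_\sigma)\mathsf b=\ell(\mathsf a+\mathsf b)+g_-,
\end{equation}
with $g_\pm=(L_\pm-\eps u)/h\ge-C\eps$. Add the two equations and integrate over $\Sigma$. As $v=0$ on $\partial\Sigma$, we get $\int_\Sigma(g_++g_-)=0$. Hence $\int_\Sigma\abs{g_\pm}\le C\eps$.

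Let $J(\psi)=\int_0^\pi(\abs{\mathsf a}+\abs{\mathsf b})\,d\sigma$. We have $J(0)=2\int_0^\pi\abs{u_0-1}\le C\eps$. Integrating~\eqref{wave} along the lines of slope $\pm1$ gives $J(\psi)\le C\eps+2\ell\int_0^\psi J$. By Gronwall's inequality, $J\le C\eps$ on $[0,\pi/2]$. Therefore $\abs{u_*-1}\le C\eps$, and $r:=\ell(\mathsf a+\mathsf b)+g_-$ satisfies $\int_\Sigma\abs r\le C\eps$.

Fix $\sigma$. For a.e.\ $\psi$ the second equation in~\eqref{wave} yields
\[
\mathsf b(\sigma+\psi,\psi)=\mathsf b(\sigma+2\psi,0)+\int_0^\psi r(\sigma+2\psi-\tau,\tau)\,d\tau .
\]
Integration in $\psi$ shows that $\int_0^{\pi/2}\abs{\mathsf b(\sigma+\psi,\psi)}\,d\psi\le C\eps$. For a.e.\ $\sigma$ the first equation in~\eqref{wave} gives
\[
\frac d{d\psi}\Big(e^{\ell\psi}\mathsf a(\sigma+\psi,\psi)\Big)\ge-e^{\ell\psi}\big(\ell\abs{\mathsf b(\sigma+\psi,\psi)}+C\eps\big).
\]
Consequently
\[
\eps hw(\sigma)-\eps\Omega(\sigma)=\mathsf a(\sigma,0)\le e^{\ell\pi/2}(1-u_*)+C\eps\le C\eps .
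\]
Since $\abs\Omega\le2$, we conclude that $\max w\le C$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{convex}]
Affine functions extend trivially, so let $u$ be a nonaffine convex function of eccentricity at most $H$. By Lemma~\ref{matrix}, a positive semidefinite symmetric matrix is $\delta$-monotone exactly when $\lambda_{\max}\le H\lambda_{\min}$. Hence $\nabla u$ is $\delta$-monotone, with $k=(H-1)/(H+1)$. Theorem~\ref{Thm} extends it to a $\delta_1$-monotone gradient $\nabla U$, and we can arrange that $U=u$ on $\R^n$. The function $U$ is convex and has eccentricity at most $H_1$. Finally, $\sqrt{H_1}=\tan\theta_1+\sec\theta_1\le(1+C/\sqrt n)\sqrt H$.
\end{proof}

\section{Concluding remarks}

The limiting case $n=\infty$ of Theorem~\ref{Thm} has a short independent proof.

\begin{proposition}\label{inf}
Let $\mathcal H\subset\mathcal K$ be real Hilbert spaces with $\dim\mathcal H=\infty$. Every $\delta$-monotone mapping $f\colon\mathcal H\to\mathcal H$ has a $\delta$-monotone extension $F\colon\mathcal K\to\mathcal K$.
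\end{proposition}

\begin{proof}
Fix a unit vector $e\in\mathcal H$. Proposition~\ref{qs}, applied to the compression of $f$ to a plane containing $e$ and $x$, gives $\abs{f(x)-f(0)}\le\delta^{-1}\eta(\abs x)\abs{f(e)-f(0)}$. So $f$ is bounded on bounded sets. For each finite-dimensional subspace $E\subset\mathcal K$ choose a linear isometry $\iota_E\colon E\to\mathcal H$ that fixes $E\cap\mathcal H$ pointwise. The mapping $F_E=\iota_E^*\circ f\circ\iota_E$ is $\delta$-monotone on $E$, and $F_E(x)=f(x)$ whenever $x\in\mathcal H$ and $x,f(x)\in E$. Let $F(z)$ be the weak limit of $F_E(z)$ along an ultrafilter that contains all the sets $\{E\colon E\supset E_0\}$. Inequality~\eqref{demon} is preserved under weak limits.
\end{proof}

Thus extension without loss fails for $n=2$ and holds for $n=\infty$, while in between the loss factor is at most $1+C/\sqrt n$. We do not claim that this rate is optimal. Our constant $C$ is not explicit, because of the compactness argument in Lemma~\ref{spread}. The example in Proposition~\ref{counter} relies on a perturbation concentrated near one spiral, and we have not found a substitute for it in higher dimensions.

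\begin{question}
Is there a finite $n\ge3$ such that every $\delta$-monotone mapping of $\R^n$ has a $\delta$-monotone extension to $\R^{n+1}$? If not, what is the order of the loss as $n\to\infty$?
\end{question}

\end{document}
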